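# The strange asymmetry at small x beyond the leading double logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the next-to-leading small-$x$ logarithms of the splitting function $P^{\rm s}_{\rm ns}$, through which QCD evolution generates $s-\bar s$ from the valence quarks. Beyond four loops, only its leading logarithms at fixed coupling were known. After reviewing that result, we derive the next order of the infrared evolution equations, including the running of the coupling, and solve them in closed form. The solution has no adjustable parameter. It reproduces the three-loop $\ln^3x$ term and the $n_f^2$ part of the four-loop $\ln^5x$ term, and predicts the corresponding term at every higher order. We then examine the consequences for the strange valence distribution.

## Introduction

The NNPDF1.1 analysis [1] gave $s_\pm=s\pm\bar s$ their own parametrizations and found that inclusive DIS leaves $s_-$ undetermined, with $\langle x\rangle_{s_-}=-0.001\pm0.04$. The small-$x$ preprocessing exponent of $s_-$ was drawn at random from $[0.1,0.4]$. Later fits added dimuon and collider data [2]. These separate $s$ from $\bar s$ mainly at $x\gtrsim0.01$, so the small-$x$ asymmetry still rests on extrapolation.

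Part of $s_-$ is, however, fixed by QCD [3]. Write $a=\alpha_s/4\pi$ and $\gamma(\omega)=\int_0^1dx\,x^{\omega-1}P(x)$. Flavour differences of $q-\bar q$ evolve with $\gamma_-$, and the total valence distribution $V$ evolves with $\gamma_{\rm v}=\gamma_-+\gamma_{\rm s}$. At fixed $n_f$ this gives

$$
s_-(\omega,Q^2)=E_-\Big[s_-(\omega,Q_0^2)+\frac{E_{\rm s}-1}{n_f}\,V(\omega,Q_0^2)\Big],\qquad
E_i=\exp\int_{Q_0^2}^{Q^2}\frac{dq^2}{q^2}\,\gamma_i\big(\omega,a(q^2)\big).
\tag{1}
$$

The generated asymmetry is thus controlled by $\gamma_{\rm s}$, which starts at three loops [4] and is now known at four [5].

At small $x$ each order brings two more logarithms. We call the terms $a^n/\omega^{2n-1}$ leading (LL) and the terms $a^n/\omega^{2n-2}$ next-to-leading (NLL). The LL terms of $\gamma_{\rm s}$ were recently resummed at fixed coupling by Minamiguchi [6]. Subleading terms have been resummed for the even-signature function $\gamma_+$ [7,8], but those methods do not apply to $\gamma_{\rm s}$.

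Here we obtain $\gamma_{\rm s}$ at NLL to all orders in the $\overline{\rm MS}$ scheme. The derivation is a leading-power analysis of momentum regions, as is standard for infrared evolution equations, and is not a mathematical proof of factorization. We perform no new fit. The improvement concerns the QCD prediction for $s_-$ at small $x$, and does not reduce the experimental error on $\langle x\rangle_{s_-}$.

## The LL analysis

Following Kirschner and Lipatov [9], consider forward parton amplitudes with a cutoff $k_\perp>\mu$ on virtual partons. Their parts of signature $\pm$ are

$$
A^\pm=\int\frac{d\omega}{2\pi i}\,e^{\omega L}\,\xi^\pm(\omega)\,{\cal A}^\pm(\omega),\qquad L=\ln\frac{s}{\mu^2},\qquad \xi^\pm=\frac{e^{-i\pi\omega}\pm1}{2}.
\tag{2}
$$

Two partial waves ${\cal A}^\pm$ are needed:

- $F$, the odd-signature colour-singlet quark amplitude.
- $f$, the even-signature colour-octet amplitude. It is a $2\times2$ matrix acting on the flavour-summed $q\bar q$ pair and on the two-gluon state coupled by $d^{abc}$.

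The matrix formulation is due to Bartels, Ermolaev and Ryskin [10], and the role of this two-gluon state was identified in [6]. For $N=C_A$ colours the LL equations are

$$
\omega f=2aM+2aN\,\partial_\omega f+f^2,\qquad
\omega F=2aC_F-\frac{8aC_F}{\omega}f_{qq}+F^2,\qquad \gamma_{\rm v}=F,
\tag{3}
$$

$$
M=\begin{pmatrix}m&\sqrt\kappa\\ \sqrt\kappa&-N\end{pmatrix},\qquad m=-\frac1{2N},\qquad \kappa=-n_f\,\frac{N^2-4}{2N}.
\tag{4}
$$

We have rescaled the gluon state to make $M$ symmetric. Setting $\kappa=0$ gives $\gamma_-$.

The left-hand sides of (3) come from the derivative $-\partial/\partial\ln\mu^2$, which acts on the softest loop. The terms in $2aM$ and $2aC_F$ are the Born amplitudes. The quadratic terms arise when the softest loop is a $t$-channel pair, which divides the amplitude into two blocks. The other two terms arise when it is a gluon between external legs. Its rapidity logarithm gives $\partial_\omega f$, and its Glauber phase gives $f_{qq}/\omega$.

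## The NLL analysis

We count $a\sim\omega^2$ and $f\sim F\sim\omega$. Every term in the two equations of (3) is then of order $\omega^2$, and we need all terms of order $\omega^3$.

At LL the softest loop supplies a rapidity logarithm, and all other loops are much harder. In the odd amplitude a phase $i\pi$ counts as such a logarithm, because $\xi^-\propto\omega$. One logarithm can be lost in three ways:

- The softest loop does not supply its rapidity logarithm (items 1–3).
- A second loop has comparable $k_\perp$, while both keep their rapidity logarithms (item 4).
- The coupling runs (item 5).

Any combination of two of these is beyond NLL.

**1. Softest gluon on the external legs.** This contribution is the one-loop infrared anomalous dimension of the amplitude [11]. Besides the logarithm and phase already in (3), it contains one collinear constant for each forward pair of legs. These constants are the coefficients of $\delta(1-x)$ in the splitting functions,

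$$
B={\rm diag}(3C_F,\beta_0),\qquad \beta_0=\tfrac{11}3N-\tfrac23n_f .
$$

They add $a(Bf+fB)$ to the equation for $f$, and $6aC_FF$ to that for $F$.

The signature factors give no NLL correction. Indeed, $\xi^+/\xi^-=i\cot(\pi\omega/2)$ has relative corrections of order $\omega^2$, and the feedback of odd amplitudes into $f$ is of relative order $(\pi\omega)^2$. Effects of that order on $\gamma_+$ are studied in [12].

**2. Softest pair at central rapidity.** Let the pair carry momentum $k$, and let the blocks have subenergies $\alpha s$ and $\beta s$. Put

$$
u=-\alpha\beta s/k_\perp^2,\qquad k^2=-k_\perp^2(1+u).
$$

For subenergies much larger than $k_\perp^2$, the blocks are local in the transverse plane. At leading power they couple to $\bar\psi\gamma^\pm\psi$ with one inverse power of the subenergy, and to the field strengths $G^{\pm i}G^{\pm i}$ with two. The contractions between the blocks are ${\rm tr}(\gamma^+{\not}k\gamma^-{\not}k)=4k_\perp^2$ for quarks and

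$$
\langle G^{+i}G^{-j}\rangle\propto D^{ij}=\frac{\delta^{ij}}2+\frac{T^{ij}(k)}{1+u},\qquad T^{ij}(k)=\frac{k^ik^j}{k_\perp^2}-\frac{\delta^{ij}}2
\tag{5}
$$

for gluons. The loop measure is therefore $d\alpha\,d\beta\,dk_\perp^2\,w(u)/(\alpha\beta k_\perp^2)$, with

$$
w_q=\frac1{(1+u)^2},\qquad w_g=-\frac{D^{ij}D^{ij}}{u}=-\frac1{2u}-\frac1{2u(1+u)^2}.
$$

Now insert (2) for both blocks. The rapidity integral equates their Mellin variables. After $u$ is rotated to the positive axis, the four sign quadrants of $(\alpha,\beta)$ combine into

$$
(\xi^\pm)^2(e^{i\pi\omega}\mp1)=\pm i\,\xi^\pm\sin\pi\omega .
$$

For either signature, the product of partial waves is thus multiplied by

$$
K_i(\omega)=\frac{\sin\pi\omega}{\pi}\int_0^\infty du\,u^{\omega-1}w_i(u),\qquad
K_q=1-\omega,\qquad K_g=1-\frac\omega2 .
\tag{6}
$$

The normalization $K_i(0)=1$ is fixed by (3). The first term of $w_g$ has no propagator pole and drops out. The second is integrated for $1<{\rm Re}\,\omega<3$ and then continued, which discards the eikonal power $s/\mu^2$. Note that $K_i(0)$ is the coefficient of $u^0$ in the small-$u$ expansion of $w_i$.

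**3. Softest pair collinear to the external legs.** At each end of the rapidity range one block has subenergy of order $\mu^2$ and is no longer local. That block contains no large logarithm, so only its Born term matters at NLL. The exact answer in this region is the one-loop splitting kernel, with the colour factor of the $t$ channel. Its singularity at $x=1$ has already been counted in item 1.

We normalize each kernel to unit $x^0$ term. The moments, up to terms of order $\omega$, are:

| Pair, external legs | Kernel | Moment |
|---|---|---|
| $q,\ q$ | $2/(1-x)_+-1-x$ | $1/\omega-1$ |
| $q,\ g$ | $1-2x+2x^2$ | $1/\omega-1$ |
| $g,\ q$ | $-1/x+1-x/2$ | $1/\omega+1/2$ |
| $g,\ g$ | $-1/(1-x)_+-1/x+2-x+x^2$ | $1/\omega+1/2$ |

For a quark pair the moment equals $K_q/\omega$, so item 2 is already correct. For a gluon pair it exceeds $K_g/\omega$ by 1. A block adjacent to a gluon pair must therefore be shifted by $2aM$. With $\Pi={\rm diag}(0,1)$ and $K={\rm diag}(K_q,K_g)$, this amounts to

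$$
f^2\ \longrightarrow\ (f+2aM\Pi)\,K\,(f+2a\Pi M).
\tag{7}
$$

As a direct test, (7) makes the one-loop two-gluon exchange amplitude proportional to $(1+\frac32\omega)/\omega^3$. Its imaginary part is then proportional to $L+\frac32$. This agrees with the tree cross section for quarks of different flavours, where $y=-t/s$:

$$
\int_{y(1-y)s>\mu^2}dy\,\frac{1+(1-y)^2}{y^2}=\frac{2s}{\mu^2}-2\Big(L+\frac32\Big)+O(\mu^2/s).
$$

**4. Two loops with comparable $k_\perp$.** We show that these add no term. There are three cases.

*Two soft gluons.* The two-loop infrared anomalous dimension contains at most one logarithm or phase [11], so it is beyond NLL.

*A pair together with a second pair or a non-Glauber gluon.* To keep both rapidity logarithms, the two loops must be far apart in rapidity. Two such pairs are joined by a local block. Such a gluon decouples from the pair, and from everything beyond it, into a Wilson line by the collinear Ward identity [13], and so becomes part of one block. In both situations the two transverse integrals are independent. Ordering them sharply, as in (3), is then exact.

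*A pair together with a Glauber gluon.* If the gluon ends on a line of the pair, it again belongs to one block. If it runs between the upper and lower external legs, it shares transverse momentum with the pair and must be calculated. In the rest of this item all momenta are two-dimensional. The gluon carries $l$, and the lines of the pair carry $k$ and $l'=-k-l$.

For a quark pair the transverse weight, averaged over the azimuth of $l$, is

$$
\frac1{k^2l^2}\Big\langle\frac{k\cdot(k+l)}{(k+l)^2}\Big\rangle=\frac{\theta(k^2-l^2)}{k^2l^2}.
\tag{8}
$$

This is exactly sharp ordering.

For a gluon pair, each block together with the Glauber gluon forms a vertex $d^{abc}G_a^{\pm i}G_b^{\pm i}A_c^\pm$. By the remark after (6), we need the term linear in $u$ of the contraction of the two vertices. Let $k$ be the line that supplies it. By (5), this line gives a factor proportional to $T^{ij}(k)/k^2$.

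There are two types of Wick contraction:

- In the direct one, the two Glauber fields contract with each other. The remaining lines give $l'^il'^j/(l^2l'^2)$.
- In the exchange one, each Glauber field contracts with a field strength. The remaining lines give $l'^il^j/(l^2l'^2)$.

Both types have the same colour factor and the same longitudinal integrals. Both also have multiplicity four. For the direct type there are two pairings and two choices of the expanded line. For the exchange type there are two choices of field strength at each vertex. Using $l+l'=-k$ and $T^{ij}k^j=k^i/2$, their sum is

$$
\frac{T^{ij}(k)\,l'^i\,(l'+l)^j}{k^2\,l^2\,l'^2}=\frac12\,\frac{k\cdot(k+l)}{k^2\,l^2\,(k+l)^2}.
\tag{9}
$$

This is the weight in (8), so the ordering is sharp here too. The exchange contraction is invisible at LL but essential at NLL. Without it, the Glauber logarithm $\ln(k^2/\mu^2)$ would be replaced by $\ln(k^2/\mu^2)-1$.

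**5. Running coupling.** Anomalous dimensions in the $\overline{\rm MS}$ scheme do not depend on $\epsilon=(4-d)/2$. They can therefore be computed at the critical point $\epsilon=-\beta_0a+O(a^2)$. There the coupling does not run, and $\gamma_{\rm v}$ is a scheme-independent scaling exponent [14].

At this point a four-parton amplitude is $\mu^{2\epsilon}$ times a function of $L$. The derivative $-\partial/\partial\ln\mu^2$ thus gives $\omega-\epsilon=\omega+a\beta_0$ in place of $\omega$. The factor $1/\omega$ in the Glauber term comes from the dependence on $s$ and is unchanged. The remaining $\epsilon$ dependence, in the Born terms and the loop measure, is of relative order $a$.

**The NLL equations.** The evolution in $\mu$ does not by itself fix a constant $i\pi a^2$ in the odd amplitude. At one loop, however, the amplitude is a sum of real functions of $\ln(-s/\mu^2)$ and $\ln(s/\mu^2)$, each of which evolves separately. No such constant can therefore be added. Collecting items 1–5, we find

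$$
(\omega+a\beta_0)f=2aM+2aN\,\partial_\omega f+a(Bf+fB)+(f+2aM\Pi)K(f+2a\Pi M),
\tag{10}
$$

$$
(\omega+a\beta_0-6aC_F)F=2aC_F-\frac{8aC_F}{\omega}f_{qq}+(1-\omega)F^2 .
\tag{11}
$$

Finally, take the twist-two operator as the upper block. It is exactly local and has one pair of external legs, so items 1 and 2 give $\gamma_{\rm v}=3aC_F+(1-\omega)F$. Solving the quadratic equation (11) gives our main result:

$$
\boxed{\ \gamma_{\rm s}=\frac{\sqrt{\Delta_-}-\sqrt{\Delta_{\rm v}}}{2},\qquad
\Delta_{\rm v}=(\omega+a\beta_0-6aC_F)^2-8aC_F(1-\omega)\Big(1-\frac{4f_{qq}}{\omega}\Big).\ }
\tag{12}
$$

Here $\Delta_-$ is $\Delta_{\rm v}$ with $\kappa=0$ at fixed $\beta_0$, and $\gamma_{{\rm v},-}=\frac12\big(\omega+a\beta_0-\sqrt{\Delta_{{\rm v},-}}\big)$. It remains to find $f_{qq}$.

## The closed-form solution

Define

$$
\eta=\sqrt{2aN},\qquad z=\frac\omega\eta,\qquad \hat M=\frac MN,\qquad f=\eta R(z)+\eta^2S(z).
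$$

At leading order in $\eta$, Eq. (10) reads $zR=\hat M+R'+R^2$. Its solution with $R\sim\hat M/z$ at large $z$ is a ratio of parabolic cylinder functions of matrix index [6,10]:

$$
R=\hat M\,D_{\hat M-1}(z)\,D_{\hat M}(z)^{-1}.
\tag{13}
$$

Put $b=B/2N={\rm diag}(b_q,b_g)$ and $h={\rm diag}(1,\frac12)$, so that $K=1-\omega h$. The next order of (10) is

$$
{\cal L}S=bR+Rb-b_gR-zRhR+\hat M\Pi R+R\Pi\hat M,\qquad {\cal L}X\equiv zX-X'-RX-XR .
$$

For any constant matrix $X$, the equation for $R$ and the relation $[R,\hat M]=0$ imply

$$
\begin{aligned}
{\cal L}[R']&=-R,\\
{\cal L}[RXR]&=-zRXR+\hat MXR+RX\hat M,\\
{\cal L}\big[(zR-\hat M)X-RXR\big]&=R\big([\hat M,X]-X\big).
\end{aligned}
$$

These identities and the transpose of the last one give

$$
S=RhR+b_gR'+Z+Z^{T},\qquad Z=(zR-\hat M)Y-RYR,
\tag{14}
$$

where the constant matrix $Y$ solves

$$
[\hat M,Y]-Y=b+(\Pi-h)\hat M .
\tag{15}
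$$

With $\hat m=m/N$ and $\hat\kappa=\kappa/N^2$, the determinant of the linear system (15) is

$$
\delta=-2\hat m-\hat m^2-4\hat\kappa .
$$

It is positive for all $N\ge2$ and $n_f\ge0$, so $Y$ exists and is unique. Moreover $S=O(z^{-2})$, and the expansion of (10) in $1/z$ is fixed recursively. Hence (14) is the perturbative solution.

Only the $qq$ element is needed. Write $R_{qq}=\phi$ and $R_{qg}=\sqrt{\hat\kappa}\,\psi$, and set

$$
\tau=b_q-b_g-\hat m+\tfrac12,\qquad \sigma=\frac{4+\hat m+4\tau}{2\delta}.
$$

Solving (15) and inserting the result in (14), we obtain

$$
\begin{aligned}
S_{qq}={}&\phi^2+(b_g-2b_q+2\hat m-2\hat\kappa\sigma)\,\phi'\\
&+\hat\kappa\Big[\big(\tfrac12-2\tau-4\hat\kappa\sigma\big)\psi^2+\big(\tfrac12+\hat m\sigma\big)(z\psi-1)-\big(1+2(1+\hat m)\sigma\big)\phi\psi\Big].
\end{aligned}
\tag{16}
$$

Equations (12), (13) and (16), with $f_{qq}=\eta\phi+\eta^2S_{qq}$, give $\gamma_{\rm s}$ at NLL to all orders.

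## Comparison with fixed order

Iterating (10), or expanding (16), gives

$$
\begin{aligned}
\frac{f_{qq}-f_{qq}|_{\kappa=0}}{\kappa}={}&a^2\Big(\frac4{\omega^3}+\frac6{\omega^2}\Big)
+a^3\Big(\frac{32m-56N}{\omega^5}+\frac{48C_F-64N-4\beta_0}{\omega^4}\Big)\\
&+a^4\Big(\frac{240m^2-864mN+944N^2+80\kappa}{\omega^7}+\frac{C}{\omega^6}\Big)+\dots,
\end{aligned}
$$

where

$$
C=C_F(720m-1056N)-\beta_0(80m-72N)-280m^2+16mN+992N^2+64\kappa .
$$

Equation (12) is equivalent to

$$
\gamma_{\rm s}\,(\omega+a\beta_0-\gamma_{\rm v}-\gamma_-)=-\frac{8aC_F(1-\omega)}{\omega}\big(f_{qq}-f_{qq}|_{\kappa=0}\big).
$$

With $d_3=d^{abc}d_{abc}/N$ we have $-8C_F\kappa=2n_fd_3$, and therefore

$$
\begin{aligned}
\frac{\gamma_{\rm s}}{2n_fd_3}={}&a^3\Big(\frac4{\omega^5}+\frac2{\omega^4}\Big)
+a^4\Big(\frac{48C_F-72C_A}{\omega^7}+\frac{32C_F+8C_A-8\beta_0}{\omega^6}\Big)\\
&+a^5\,\frac{336C_F^2-1328C_FC_A+1436C_A^2+80\kappa}{\omega^9}\\
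&+a^5\,\frac{536C_F^2-160C_FC_A-522C_A^2-16\kappa-\beta_0(176C_F-184C_A)}{\omega^8}+\dots
\end{aligned}
\tag{17}
$$

For SU(3), with $P=\sum_n a^{n+1}P^{(n)}$, the two leading terms in $x$ space are

$$
\begin{aligned}
P^{(2)\rm s}_{\rm ns}&\simeq\frac{40}{27}\,n_f\,\big(\ln^4x-2\ln^3x\big),\\
P^{(3)\rm s}_{\rm ns}&\simeq n_f\Big(-\frac{152}{81}\ln^6x+\frac{128-32n_f}{81}\ln^5x\Big),\\
P^{(4)\rm s}_{\rm ns}&\simeq n_f\Big(\frac{6157-50n_f}{3402}\ln^8x+\frac{8050+1784n_f}{5103}\ln^7x\Big).
\end{aligned}
\tag{18}
$$

The LL terms are those of [6]. No information beyond one loop was used to fix any coefficient in (10) or (11). The exact results in Table 1 are therefore independent tests, and all of them are reproduced.

| Quantity | Coefficient, derived and exact | Items tested |
|---|---|---|
| $P^{(2)-}_{\rm ns}$, $\ln^3x$ [4] | $\frac{40}9C_FC_A^2-\frac{14}9C_F^2C_A-4C_F^3+\big(\frac{20}9C_F^2-\frac{16}9C_FC_A\big)n_f$ | 1–5, quark pairs |
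| $P^{(1)}_{\rm ps}+P^{(1)}_{gg}$, $x^0\ln x$ [15] | $-\frac43C_A^2-\frac83C_An_f-8C_Fn_f$ | 1–3 and 5, gluon pairs |
| $P^{(2)}_{\rm ps}+P^{(2)}_{gg}$, $x^0\ln^3x$, SU(3) [15] | $72+48n_f$ | also two pairs in item 4 |
| $P^{(2)\rm s}_{\rm ns}$, $\ln^3x$ [4] | $-\frac23n_fd_3$ | Eqs. (7) and (9) |
| $P^{(3)\rm s}_{\rm ns}$, $n_f^2\ln^5x$ [16] | $-\frac4{45}d_3$ | 1 and 5, gluon pairs |

*Table 1. NLL coefficients from the evolution equations, compared with exact calculations.*

The second and third rows use the colour-singlet version of (10). There the derivative term is absent, and

$$
M=\begin{pmatrix}C_F&n_f\\-2C_F&-2C_A\end{pmatrix},\qquad \gamma=aB+K(f+2a\Pi M).
$$

We compare the trace of $\gamma$, because its individual entries depend on the scheme. As a further test, dropping $f_{qq}$ from (11) gives

$$
\gamma_+(\omega+a\beta_0-\gamma_+)=2aC_F(1+\omega/2),
$$

which is the known all-order NLL result [7,8].

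The full four-loop $\ln^5x$ coefficient implied by (17) is

$$
n_fd_3\Big(-\frac8{15}C_F+\frac{16}{45}C_A-\frac4{45}n_f\Big).
$$

We have not extracted its $C_F$ and $C_A$ parts from the exact expression of [5], so these two numbers stand as predictions that can be tested now. The NLL terms from five loops onwards lie beyond any existing calculation.

## Implications for the strange PDFs

Inserting (12) in (1) determines the generated part of $s_-$ at NLL, with running coupling, in terms of the measured distribution $V$. At $\omega=1$ we have $\Delta_{\rm v}=\Delta_-$, so $\gamma_{\rm s}(1)=0$. The resummed evolution therefore preserves the sum rule $\int_0^1dx\,s_-=0$ without any subtraction.

At a given $\alpha_s$, the small-$x$ growth $x^{-\omega_i}$ of the splitting functions is set by the zero of $\Delta_i$. Write $\omega_i=\eta z_0+\eta^2z_1$. Expanding (12) in $\eta$, with all functions evaluated at $z_0$, gives

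$$
z_0^2=\frac{4C_F}N\Big(1-\frac{4\phi}{z_0}\Big),\qquad
z_1=\frac{z_0^2\,(6C_F-\beta_0-Nz_0^2)-16C_FS_{qq}}{2Nz_0^2+16C_F(\phi'-\phi/z_0)} .
\tag{19}
$$

For an eigenvalue $p$ of $\hat M$, the function in (13) obeys $R_p=p/(z-R_{p-1})$. Evaluating this continued fraction gives Table 2. The values of $z_0$ agree with [6], and those of $z_1$ are new.

| $n_f$ | $\phi$ | $\psi$ | $S_{qq}$ | $z_0^{\rm v}$ | $z_1^{\rm v}$ | $z_0^-$ | $z_1^-$ |
|---|---|---|---|---|---|---|---|
| 3 | −0.051 | 0.440 | −0.075 | 1.426 | −0.94 | 1.389 | −1.07 |
| 4 | −0.058 | 0.437 | −0.102 | 1.436 | −0.80 | 1.389 | −0.96 |
| 5 | −0.064 | 0.434 | −0.129 | 1.447 | −0.67 | 1.389 | −0.85 |

*Table 2. Coefficients of the small-$x$ exponents in SU(3). The values of $\phi$, $\psi$ and $S_{qq}$ are taken at $z_0^{\rm v}$.*

For $\alpha_s=0.2$ and $n_f=4$, the NLL term lowers $\omega_{\rm v}$ from 0.44 to 0.37, and $\omega_-$ from 0.43 to 0.34. The gap $\omega_{\rm v}-\omega_-$, which makes $P^{\rm s}_{\rm ns}$ dominate $P^-_{\rm ns}$ as $x\to0$, doubles from about 0.015 to about 0.030.

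The corrected exponent lies near the upper end of the preprocessing interval used for $s_-$ in [1]. This comparison is only indicative. The numbers above describe the splitting functions, while the shape of $s_-$ follows from (1) and also depends on the input distributions.

## Outlook

The kernel that generates the strange asymmetry is now available at NLL to all orders, in closed form and in the scheme used by PDF fits. Two logarithmic towers alone are not numerically accurate at accessible $x$ [7]. In a fit, (12) should therefore be matched to the four-loop result by subtracting its expansion through $a^4$. The nonperturbative input $s_-(x,Q_0^2)$ must still come from data.

## References

[1] J. Rojo et al. (NNPDF), arXiv:0811.2288.

[2] R. D. Ball et al. (NNPDF), Nucl. Phys. B 823 (2009) 195; Eur. Phys. J. C 82 (2022) 428.

[3] S. Catani, D. de Florian, G. Rodrigo and W. Vogelsang, Phys. Rev. Lett. 93 (2004) 152003.

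[4] S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B 688 (2004) 101.

[5] T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534; see also S. Moch and A. Vogt, arXiv:2605.03889.

[6] J. Minamiguchi, arXiv:2611.40677.

[7] J. Davies, C.-H. Kom, S. Moch and A. Vogt, JHEP 08 (2022) 135.

[8] V. N. Velizhanin, arXiv:1412.7143.

[9] R. Kirschner and L. N. Lipatov, Nucl. Phys. B 213 (1983) 122.

[10] J. Bartels, B. I. Ermolaev and M. G. Ryskin, hep-ph/9603204.

[11] S. Catani, Phys. Lett. B 427 (1998) 161; S. M. Aybat, L. J. Dixon and G. Sterman, Phys. Rev. D 74 (2006) 074004.

[12] O. E. Adelaja, A. Prygarin and C. C. Madjuogang Sandeu, arXiv:2610.40823.

[13] J. C. Collins, D. E. Soper and G. Sterman, hep-ph/0409313.

[14] B. Basso and G. P. Korchemsky, Nucl. Phys. B 775 (2007) 1; V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, arXiv:1601.05937; for small spins, A. N. Manashov, S. Moch and L. A. Shumilov, arXiv:2506.05132.

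[15] A. Vogt, S. Moch and J. A. M. Vermaseren, Nucl. Phys. B 691 (2004) 129.

[16] J. Davies, A. Vogt, B. Ruijl, T. Ueda and J. A. M. Vermaseren, Nucl. Phys. B 915 (2017) 335; S. Moch, B. Ruijl, T. Ueda, J. A. M. Vermaseren and A. Vogt, JHEP 10 (2017) 041.
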